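\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\G{\mathrm{G}}
\def\Hom{\mathrm{Hom}}
\def\PP{\mathbb{P}^1}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cX{\mathcal{X}}
\def\cQ{\mathcal{Q}}
\def\mm{\mathfrak{m}}
\title{Betti strata of Artinian modules over $k[x,y]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graded free module of finite rank over $R=k[x,y]$, where $k$ is algebraically closed of any characteristic. Let $\G(F,H)$ parametrize the graded Artinian quotients $F/N$ with Hilbert function $H$. The Betti stratum $\G_\beta(F,H)$ is the locus where $N$ has $\beta_i$ minimal relations and $\nu_i$ minimal generators of degree $i$. For $F=R$, in characteristic zero or large, Iarrobino proved that the strata are irreducible of codimension $\sum\beta_i\nu_i$. We treat every $F$. To $\beta$ we attach a finite set of \emph{diagrams}, each consisting of a permutation $w$ and an integer flow $t$ along the inversions of $w$.
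\begin{uthm}
Every nonempty Betti stratum is connected, and
\[
\dim \G_\beta(F,H)=\kappa+\max_{(w,t)}\bigl(\ell(w)+|t|\bigr),
\]
where $\kappa$ is an explicit function of the degrees. The components of this dimension are in bijection with the diagrams attaining the maximum.
\end{uthm}\noindent
This decides, for each stratum, whether it is irreducible of the expected dimension (Theorem \ref{main}). We also find the exact range of Iarrobino's theorem. Irreducibility, the codimension formula, the frontier property and the Cohen--Macaulay property hold together for all $H$ if and only if $F$ is generated in at most two consecutive degrees (Theorem \ref{range}).
\end{abstract}

\section{Introduction}
Let $R=k[x,y]$, with homogeneous maximal ideal $\mm$, over an algebraically closed field $k$ of arbitrary characteristic. Fix a graded free module $F$ of rank $r$ and a Hilbert function $H$ of finite support. The graded submodules $N\subset F$ with $H(F/N)=H$ form a projective scheme $\G(F,H)$ \cite{HS}. We study its Betti strata $\G_\beta(F,H)$, on which the numbers $\nu_i$ of minimal generators and $\beta_i$ of minimal relations of $N$ in each degree are constant.

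Suppose that $F=R$, and that the characteristic is zero or exceeds the socle degree. A.~Iarrobino showed that each stratum is irreducible, that
\begin{equation}\label{cod}
\operatorname{cod}\G_\beta=\sum_i\beta_i\nu_i,\qquad \overline{\G_\beta}=\bigcup_{\beta'\ge\beta}\G_{\beta'},
\end{equation}
and that $\overline{\G_\beta}$ is Cohen--Macaulay \cite[Theorem 2.18]{I}. A.~Conca and G.~Valla \cite{CV} studied these strata through Gr\"obner cells, and A.~Constantinescu \cite{Co} did so for punctual subschemes of $\mathbb P^2$. All three works rest on the Hilbert--Burch theorem, which lets one choose the relation matrix freely. In higher rank the two maps of a resolution must satisfy $AB=0$, and these equations can be dependent.

We will show that for every $F$ the strata are connected and have unirational components. We determine the dimension of each stratum and its components of maximal dimension (Theorem \ref{main}). The same results hold for the family of Artinian modules with any prescribed Betti table. We then prove that all of Iarrobino's conclusions hold, in every characteristic, when $F$ is generated in at most two consecutive degrees, and that irreducibility fails for every other $F$ (Theorem \ref{range}). Outside this range a stratum can have $r!$ components, or components of different dimensions, and both formulas in \eqref{cod} can fail (Examples \ref{ex1}--\ref{ex3}). We do not determine the components of less than maximal dimension.

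Our method is to view a resolution as a short exact sequence of vector bundles on $\PP$. The middle bundle carries two complete flags, one from its own splitting and one from the splittings of the outer terms. Their relative position is recorded by a diagram. We show that the resolutions with a given diagram form an irreducible family, compute its dimension, and join these families by explicit degenerations.

The closest work on modules is that of F.~Lin and T.~Lysek \cite{LL}, who extended results of S.~Mandal \cite{Ma}. They determined which triples of bundles on $\PP$ form a short exact sequence, and hence which Betti tables occur. So the nonemptiness criterion below is not new, and their \emph{balancing data} are essentially our diagrams in which all flow goes directly from sources to sinks. They also proved connectedness and found the components of the locally free locus of a Quot scheme on $\PP$. There only the middle bundle is fixed, whereas for a Betti stratum all three bundles are fixed. When $k=\mathbb C$ and $F$ is generated in two consecutive degrees, the schemes $\G(F,H)$ occur in smooth compact fixed loci studied by A.~Buryak and B.~Feigin \cite{BF}.

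Passing to a space of resolutions is the method of G.~Ellingsrud \cite{El}, and of M.~Boij as presented in \cite[\S 2.2]{I}. Sorting two filtrations by their bigraded pieces is familiar from J.~A.~Green's formula for Hall algebras \cite{Gr}. Our dimension count is in the style of A.~Schofield \cite{Sc}.

\section{Betti strata for graded submodules of $F$}
Write $F=\bigoplus_{j=1}^rR(-a_j)$. Since
\[
(1-z)^2\sum_i H_iz^i=\sum_jz^{a_j}-\sum_i(\nu_i-\beta_i)z^i,
\]
the sequence $\beta$ determines $\nu$. We call a finitely supported $\beta$ \emph{compatible} with $H$ if all $\beta_i$ and $\nu_i$ are nonnegative. We order such sequences termwise. Fix a compatible $\beta$ and put
\[
F_1=\bigoplus_iR(-i)^{\nu_i}=\bigoplus_{i=1}^nR(-d_i),\qquad F_2=\bigoplus_iR(-i)^{\beta_i}=\bigoplus_{l=1}^mR(-b_l),
\]
so that $n=m+r$. The sequences $a,b,d$ are taken weakly increasing, and we set
\[
c=(c_1,\dots,c_n)=(b_1,\dots,b_m,a_1,\dots,a_r).
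\]
We write $\G_\beta$ for $\G_\beta(F,H)$. Let $\G_\beta^+\subset\G_\beta$ be the locus where $N\subset\mm F$. It parametrizes the quotients with minimal resolution $0\to F_2\to F_1\to F$. Strata and their closures carry the reduced structure.

For finite sequences $u,v$ let
\[
h(u,v)=\sum_{i,j}\max(u_i-v_j+1,0),\qquad \langle u\rangle=\sum_{i<j}(u_j-u_i).
\]
Thus $h(d,a)=\dim\Hom(F_1,F)$, where all homomorphisms have degree zero. Define
\begin{align}
\theta&=h(d,d)+h(b,b)-h(d,b),\notag\\
\rho&=\sum_i(\nu_i-\beta_i)H_i=h(d,a)+h(b,d)-h(b,a)-\theta,\label{rho}\\
\kappa&=\langle a\rangle+\langle b\rangle+\tfrac12\bigl(\langle d\rangle-\langle c\rangle\bigr)+\tbinom{r+1}2+\tbinom{m+1}2-\theta.\label{kappa}
\end{align}
The number $\rho$ depends only on $F$ and $H$. We call $\rho-\sum\beta_i\nu_i$ the \emph{expected dimension} of $\G_\beta$.

\subsection{The space of resolutions}
Let $\cF,\cF_1,\cF_2$ be the bundles on $\PP$ associated to $F,F_1,F_2$. A complex
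\[
0\to F_2\xrightarrow{B}F_1\xrightarrow{A}F
\]
is exact if and only if $0\to\cF_2\to\cF_1\to\cF\to0$ is exact. Indeed, an exact complex has cokernel with Hilbert function $H$, and the converse follows by taking sections. So the exact complexes form an open subscheme $W$ of the scheme $\{AB=0\}\subset\Hom(F_1,F)\times\Hom(F_2,F_1)$.

\begin{lemma}\label{chart}
The morphism $\pi:W\to\G(F,H)$, $(A,B)\mapsto\operatorname{im}A$, is smooth, with image $\bigcup_{\beta'\le\beta}\G_{\beta'}$. Its nonempty fibres are irreducible of dimension $\theta$.
\end{lemma}
\begin{proof}
Over any base, a fibrewise exact family of such complexes is exact and has locally free cokernel in each degree. Hence $W$ represents the choice of $N$, of a surjection $A:F_1\to N$, and of an isomorphism $B:F_2\to\ker A$. The choice of $A$ is a point in an open subset of a vector bundle of rank $\sum\nu_i\dim N_i=h(d,d)-h(d,b)$. It is possible exactly when $\beta(N)\le\beta$. Then $\ker A$ is free with the Hilbert function of $F_2$. So the choice of $B$ is a point in a fibrewise nonempty open subset of a vector bundle of rank $h(b,b)$.
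\end{proof}

Reducing $B$ modulo $\mm$ gives a morphism
\[
\psi:W\to\mathbb M=\prod_i\mathrm{Mat}_{\nu_i\times\beta_i}(k).
\]
For compatible $\beta'\le\beta$, let $\mathbb M_{\beta'}$ be the locus where the $i$-th matrix has rank $\beta_i-\beta_i'$ for all $i$. Computing $\mathrm{Tor}^R(N,k)$ from $B$ gives
\begin{equation}\label{pullback}
\pi^{-1}(\G_{\beta'})=\psi^{-1}(\mathbb M_{\beta'}),\qquad \operatorname{cod}\mathbb M_{\beta'}=\sum_i\beta_i'\nu_i'.
\end{equation}
Put $Y=\psi^{-1}(0)=\pi^{-1}(\G_\beta)$ and $Y^+=\pi^{-1}(\G_\beta^+)$.

\subsection{Diagrams and flagged bundles}
\begin{definition}\label{diagram}
Let $w$ be a permutation of $\{1,\dots,n\}$. An \emph{inversion} is a pair $p<q$ with $w(p)>w(q)$, and $\ell(w)$ is the number of inversions. Call $i$ a \emph{sink} if $w(i)\le m$, and a \emph{source} otherwise. A \emph{diagram} for $\beta$ is a pair $(w,t)$, where $t=(t_{pq})$ is a family of nonnegative integers indexed by the inversions, such that
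\begin{gather}
\sum_qt_{iq}-\sum_pt_{pi}=d_i-c_{w(i)}\quad\text{for all }i,\label{flow}\\
d_i<c_{w(i)}\ \text{ for sinks},\qquad d_i\ge c_{w(i)}\ \text{ for sources}.\label{signs}
\end{gather}
It is \emph{strict} if $d_i>c_{w(i)}$ for all sources. Its \emph{weight} is $\delta(w,t)=\ell(w)+|t|$, where $|t|=\sum t_{pq}$.
\end{definition}
We think of $t_{pq}$ as a number of units flowing from $p$ to $q$. By \eqref{flow}, the total flow from $\{1,\dots,i\}$ to later indices is
\begin{equation}\label{prefix}
\sum_{i'\le i}(d_{i'}-c_{w(i')})\ge0.
\end{equation}
In particular there are only finitely many diagrams.

A \emph{flagged bundle} is a rank $n$ bundle $\cX$ on $\PP$ with two complete flags of subbundles $X_\bullet,E_\bullet$ such that
\[
X_i/X_{i-1}\cong\cO(-d_i),\qquad E_j/E_{j-1}\cong\cO(-c_j).
\]
The ordered summands give standard flags in $\cF,\cF_1,\cF_2$. A point $(A,B)\in W$ then makes $\cF_1$ a flagged bundle. Here $X_\bullet$ is the standard flag, and $E_\bullet$ is the image of the flag of $\cF_2$ followed by the preimage of the flag of $\cF$.

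Conversely, a \emph{framing} of a flagged bundle is a triple of flag-preserving isomorphisms
\[
\cF_1\cong(\cX,X_\bullet),\qquad\cF_2\cong E_m,\qquad\cF\cong\cX/E_m.
\]
A framing determines a point of $W$. As $a,b,d$ are increasing and $H^1(\cO(e))=0$ for $e\ge0$, the three flags split, and in a family they split locally on the base. So for a family of flagged bundles over a variety $Z$, the framings form a Zariski locally trivial torsor $\widetilde Z\to Z$, and there is a morphism $\widetilde Z\to W$. The group $T$ of this torsor consists of triples of triangular automorphisms. It is connected and rational, and
\begin{equation}\label{dimT}
\dim T=\langle a\rangle+\langle b\rangle+\langle d\rangle+\tbinom{r+1}2+\tbinom{m+1}2+\tbinom{n+1}2.
\end{equation}

For a flagged bundle put
\[
\cQ_{ij}=(X_i\cap E_j)/(X_{i-1}\cap E_j+X_i\cap E_{j-1}),\qquad g_{ij}=\deg\cQ_{ij}.
\]
We call $i$ the row and $j$ the column. The sheaves in row $i$ are the successive quotients of a filtration of the line bundle $X_i/X_{i-1}$. So one of them, $\cQ_{i,w(i)}$, is a line bundle, the earlier ones vanish, and the later ones are torsion. The same holds in each column. Thus $w$ is a permutation, namely the relative position of the flags at the generic point. Torsion occurs only in the positions $(q,w(p))$ with $(p,q)$ an inversion, and we put $t_{pq}=g_{q,w(p)}$. Adding degrees along row $i$ and along column $w(i)$ gives
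\begin{equation}\label{linedeg}
g_{i,w(i)}=-d_i-\sum_pt_{pi}=-c_{w(i)}-\sum_qt_{iq},
\end{equation}
which implies \eqref{flow}. We call $(w,t)$ the \emph{type} of the flagged bundle.

\begin{lemma}\label{minimal}
A point of $W$ lies in $Y$ if and only if its type is a diagram. It lies in $Y^+$ if and only if its type is a strict diagram.
\end{lemma}
\begin{proof}
Inclusions of subbundles can be tested at the generic point. So $X_i\subset E_j$ if and only if $w(i')\le j$ for all $i'\le i$, and similarly with the flags exchanged.

For degree reasons $X_i\subset E_{m+j}$, where $j$ counts the $a$'s that are at most $d_i$. This gives \eqref{signs} for sources. The entries of $A$ lie in $\mm$ exactly when these inclusions hold with $j$ counting the $a$'s less than $d_i$, which is strictness. The entries of $B$ lie in $\mm$ exactly when $E_l\subset X_i$ for every $l\le m$, where $i$ counts the $d$'s less than $b_l$. This is \eqref{signs} for sinks.
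\end{proof}

For a diagram $(w,t)$, let $Y_{w,t}\subset Y$ be the set of points of that type.

\medskip\noindent{\it Models.}
Let $V=k^n$ have basis $e_1,\dots,e_n$ and dual basis $e_1^*,\dots,e_n^*$. Given $w$, consider the row flag and the column flag
\[
V_i=\langle e_1,\dots,e_i\rangle,\qquad V^j=\langle e_i: w(i)\le j\rangle.
\]
For integers $f_1,\dots,f_n$ these give two flags in $\mathcal V=\bigoplus\cO(f_i)e_i$. At a point $z$ where $x\ne0$, use powers of $x$ to identify the fibre of $\mathcal V$ with $V$. To \emph{raise} at $z$ along a subspace $S\subset V$ is to allow simple poles at $z$ with residue in $S$. To \emph{lower} at $z$ along a nonzero linear form $\phi$ is to keep only the sections whose value at $z$ is killed by $\phi$.

We perform finitely many such operations at distinct points. The flags at the generic point are unchanged, and they determine flags of subbundles $X_\bullet,E_\bullet$ in the new bundle. Consider
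\[
\deg(X_i\cap E_j)=\sum_{i'\le i,\ j'\le j}g_{i'j'}.
\]
Raising increases this by $\dim(S\cap V_i\cap V^j)$. Lowering decreases it by one if $\phi$ is nonzero on $V_i\cap V^j$, and otherwise leaves it unchanged.

The \emph{position} of a nonzero vector is the least $(i,j)$ such that it lies in $V_i\cap V^j$. If $S$ has a basis whose positions lie in distinct rows and distinct columns, then raising along $S$ adds one to $g_{ij}$ at each of these positions. For an inversion $(p,q)$ we have two ways to add one to $t_{pq}$.
\begin{itemize}
\item An \emph{upper unit} is raising along $e_p-e_q$. It adds one to $g_{q,w(p)}$. So it increases the degrees of row $q$ and column $w(p)$ by one.
\item A \emph{lower unit} is lowering along $e_p^*+e_q^*$. It adds one to $g_{q,w(p)}$ and subtracts one from $g_{p,w(p)}$ and $g_{q,w(q)}$. So it decreases the degrees of row $p$ and column $w(q)$ by one.
\end{itemize}
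A \emph{model} of a diagram $(w,t)$ is a collection of operations producing the flow $t$, with the $f_i$ chosen so that row $i$ has degree $-d_i$. By \eqref{flow}, column $j$ then has degree $-c_j$. So a model is a flagged bundle of type $(w,t)$. Models exist, for instance with upper units only.

\begin{proposition}\label{piece}
For every diagram, $Y_{w,t}$ is a nonempty constructible set of dimension $\kappa+\theta+\delta(w,t)$. It is the image of an irreducible rational variety.
\end{proposition}
\begin{proof}
Nonemptiness follows from the existence of a model. Order the positions $\gamma=(i,j)$ componentwise. The diagram prescribes the rank $\lambda_\gamma\in\{0,1\}$ of $\cQ_\gamma$, and by \eqref{linedeg} also its degree $g_\gamma$. Choose $s$ with $g_{i,w(i)}+s\ge0$ for all $i$, and let
\[
U=\bigoplus_\gamma U_\gamma,\quad U'=\bigoplus_\gamma U'_\gamma,\qquad
\dim U_\gamma=u_\gamma=g_\gamma+s\lambda_\gamma,\quad\dim U'_\gamma=u_\gamma+\lambda_\gamma.
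\]
Both spaces are filtered by rows and by columns. Let $P\subset\mathrm{GL}(U)\times\mathrm{GL}(U')$ be the stabilizer of these filtrations. Let $L$ be the vector space of maps
\[
\alpha:U\otimes\cO(-s-1)\to U'\otimes\cO(-s)
\]
that preserve both filtrations. Define an open set $L^\circ\subset L$ by two conditions. The block $\alpha_\gamma$ induced at each position must be an injective map of sheaves. The map induced on each row, and on each column, must be injective on every fibre.

For $\alpha\in L^\circ$, the map induced on row $i$ has as cokernel a line bundle of degree $\sum_jg_{ij}=-d_i$, and similarly for columns. So $\operatorname{coker}\alpha$ is a flagged bundle. As all the blocks are injective, the snake lemma gives $\cQ_\gamma=\operatorname{coker}\alpha_\gamma$. This sheaf has rank $\lambda_\gamma$ and degree $g_\gamma$. We obtain a family of type $(w,t)$ over $L^\circ$, and hence a morphism $\widetilde{L^\circ}\to W$ with image in $Y_{w,t}$.

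Conversely, a sheaf $\mathcal E$ on $\PP$ with $H^1(\mathcal E(s-1))=0$ has the functorial resolution
\begin{equation}\label{resolution}
0\to H^0(\mathcal E(s-1))\otimes\cO(-s-1)\to H^0(\mathcal E(s))\otimes\cO(-s)\to\mathcal E\to0,
\end{equation}
as one checks on line bundles and torsion sheaves. Let $\cX$ have type $(w,t)$. The vanishing holds for each $\cQ_\gamma$, and so for their iterated extensions. Thus the bigraded pieces of $H^0(\cX(s-1))$ and $H^0(\cX(s))$ have dimensions $u_\gamma$ and $u_\gamma+\lambda_\gamma$. Two filtrations of a vector space split simultaneously. So these spaces can be identified with $U$ and $U'$ compatibly with the filtrations, and the identifications form a $P$-torsor.

Each such identification turns \eqref{resolution} into a point $\alpha\in L^\circ$ with an isomorphism $\operatorname{coker}\alpha\cong\cX$ of flagged bundles. Taking cohomology recovers the identification from this pair. Hence $\widetilde{L^\circ}\to Y_{w,t}$ is surjective, and its fibres are free $P$-orbits. The variety $\widetilde{L^\circ}$ is irreducible and rational, and
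\[
\dim Y_{w,t}=\dim T-(\dim P-\dim L).
\]

It remains to compute
\begin{align*}
\dim P-\dim L&=\sum_{\gamma\le\gamma'}\bigl(u_\gamma u_{\gamma'}+(u_\gamma+\lambda_\gamma)(u_{\gamma'}+\lambda_{\gamma'})-2(u_\gamma+\lambda_\gamma)u_{\gamma'}\bigr)\\
&=\sum_{\gamma\le\gamma'}\lambda_\gamma\lambda_{\gamma'}+\sum_\gamma g_\gamma\Bigl(\sum_{\gamma'\ge\gamma}\lambda_{\gamma'}-\sum_{\gamma'\le\gamma}\lambda_{\gamma'}\Bigr).
\end{align*}
The first sum in the last line is $\binom{n+1}2-\ell(w)$. For $\gamma=(i,j)$, inclusion--exclusion shows that the last bracket equals
\[
n+2-i-j-\#\{i'\le i:\ w(i')\le j,\text{ and }i'=i\text{ or }w(i')=j\}.
\]
This is $n+1-i-j$ when $j=w(i)$, and $n-i-j$ at a position of torsion. The row and column sums of $(g_{ij})$ are $-d_i$ and $-c_j$. So the second sum is
\[
\sum_i\bigl(i-\tfrac{n+1}2\bigr)(d_i+c_i)-|t|=\tfrac12\bigl(\langle d\rangle+\langle c\rangle\bigr)-|t|.
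\]
Now \eqref{dimT} and \eqref{kappa} give the result.
\end{proof}

\subsection{Degenerations}
Say that two diagrams are \emph{linked} if some family of flagged bundles over $\mathbb A^1$ contains both types, and every type in the family is a diagram. The framings of such a family give a connected subset of $Y$ that meets both sets $Y_{w,t}$.

We obtain links by letting a model depend on $\sigma\in\mathbb A^1$. The \emph{row levels} of $S$ are the numbers $\dim(S\cap V_i)$. The row level of $\phi$ is the least $i$ with $\phi|_{V_i}\ne0$. \emph{Column levels} are defined in the same way from the column flag. Suppose the levels of every operation are independent of $\sigma$. Then each row quotient and each column quotient is raised or lowered at the same points for all $\sigma$. So the result is a family of flagged bundles. In each construction below the given diagram occurs at $\sigma=1$ and the new one at $\sigma=0$.

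\begin{lemma}\label{flowmoves}
Let $(w,t)$ be a diagram.
\begin{enumerate}[i.]
\item If $t_{ij},t_{jl}>0$, then it is linked to the diagram in which one unit $(i,j)$ and one unit $(j,l)$ are replaced by a unit $(i,l)$.
\item Let $p<p'$ be sources with $w(p)<w(p')$, and let $q<q'$ be sinks. If $t_{pq'},t_{p'q}>0$, then it is linked to the diagram in which two units $(p,q')$, $(p',q)$ are replaced by $(p,q)$, $(p',q')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we produce the two units by raising along a single plane.

For (i) take $S=\langle e_j-\sigma e_i,\ e_l-e_i\rangle$. For $\sigma\neq0$ it has the basis $e_j-\sigma e_i$, $e_j-\sigma e_l$, with positions $(j,w(i))$ and $(l,w(j))$. For $\sigma=0$ the positions are $(j,w(j))$ and $(l,w(i))$.

For (ii) take $S=\langle e_q-e_p-\sigma e_{p'},\ e_{q'}-e_{p'}\rangle$. For $\sigma\ne0$ it has the basis $e_q-e_p-\sigma e_{p'}$, $e_q-e_p-\sigma e_{q'}$, with positions $(q,w(p'))$ and $(q',w(p))$. For $\sigma=0$ the positions are $(q,w(p))$ and $(q',w(p'))$.

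In both cases the levels are constant.
\end{proof}

\begin{lemma}\label{swap}
Let $(w,t)$ be a diagram in which all flow goes from sources to sinks. Let $(p,p')$ be an inversion satisfying one of the following conditions.
\begin{enumerate}[(a)]
\item Both $p$ and $p'$ are sources.
\item Both $p$ and $p'$ are sinks.
\item The index $p$ is a source, $p'=p+1$ is a sink, $w$ is increasing on the sources, and
\begin{equation}\label{room}
\sum_{i<p}(d_i-c_{w(i)})+d_p-c_{w(p')}\ge0.
\end{equation}
\end{enumerate}
Then $(w,t)$ is linked to a diagram whose permutation $w'$ is obtained by exchanging the values $w(p)$ and $w(p')$. In particular $\ell(w')<\ell(w)$.
\end{lemma}
\begin{proof}
Since $a,b,d$ are increasing, in each case $w'$ again satisfies \eqref{signs}, and strictness is preserved. We will choose a model with $f_p=f_{p'}$. The formula
\[
\Gamma_\sigma(v)=v+(1-\sigma)\,(e_p^*+e_{p'}^*)(v)\,(e_p-e_{p'})
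\]
then defines an automorphism of $\mathcal V$. We keep the row flag and use the column flag $\Gamma_\sigma V^\bullet$. We have $\Gamma_1=1$ and $\Gamma_\sigma e_{p'}=(1-\sigma)e_p+\sigma e_{p'}$. So the two flags have relative position $w$ for $\sigma\ne0$, and $w'$ for $\sigma=0$.

Each operation will be either \emph{fixed}, which keeps its row levels, or \emph{transported} by $\Gamma_\sigma$, which keeps its column levels. We must check that the other levels are constant. Units that involve neither $p$ nor $p'$ are invariant under $\Gamma_\sigma$ and need no check. Unless stated otherwise we take them to be upper units.

(a) Let $\mu=c_{w(p)}-c_{w(p')}\ge0$. The flow leaving $p'$ is $d_{p'}-c_{w(p')}$, which is at least $\mu$ because $d_{p'}\ge d_p\ge c_{w(p)}$. Produce $\mu$ of its units $(p',q)$ by transported upper units. Their position stays in row $q$, as $q>p'$. Produce all the other units $(p,q)$ and $(p',q)$ by fixed lower units. Their column level stays $w(q)$, as $w(q)\le m<w(p')$. The column degrees give $f_p=-c_{w(p)}$ and $f_{p'}+\mu=-c_{w(p')}$. So $f_p=f_{p'}$.

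(b) Let $\mu=c_{w(p)}-c_{w(p')}\ge0$. The flow entering $p$ is $c_{w(p)}-d_p$, which is at least $\mu$ because $d_p\le d_{p'}<c_{w(p')}$. Produce $\mu$ of its units $(i,p)$ by transported lower units. Their row level stays $i$, as $i<p$. Produce all the other units $(i,p)$ and $(i,p')$ by fixed upper units. Their position stays in column $w(i)$, as $w(i)>m\ge w(p)$. The column degrees give $f_p-\mu=-c_{w(p)}$ and $f_{p'}=-c_{w(p')}$. So $f_p=f_{p'}$.

(c) Produce the units $(i,p')$ with $i<p$ by transported lower units. Produce the units $(p,q)$ by transported upper units. Their row levels are constant: this is clear for $i<p$ and $q>p'$, and $e_p-e_{p'}$ is invariant.

Put $\mu=d_{p'}-d_p+t_{pp'}$, and let $\xi$ be the number of units $(i,q)$ with $i<p$ and $q>p'$. No flow enters $p$, so
\[
\sum_{i<p}(d_i-c_{w(i)})=\xi+(c_{w(p')}-d_{p'})-t_{pp'}.
\]
Thus \eqref{room} says that $\xi\ge\mu$. Produce $\mu$ of these units $(i,q)$ by raising along the fixed planes
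\[
S=\langle e_p-e_i,\ e_p-e_{p'}-e_q\rangle.
\]
At $\sigma=1$ the basis $e_p-e_i$, $e_i-e_{p'}-e_q$ has positions $(p,w(p))$ and $(q,w(i))$, since $m<w(i)<w(p)$. So this operation produces a unit $(i,q)$, and also adds one to $g_{p,w(p)}$.

For every $\sigma$, the space $\Gamma_\sigma V^m$ contains $e_q$ and $\Gamma_\sigma e_{p'}$. Modulo this space we have $e_p-e_{p'}\equiv\Gamma_\sigma e_p$ and $e_p\equiv\sigma\,\Gamma_\sigma e_p$. Hence $S$ maps isomorphically onto the span of $e_i$ and $\Gamma_\sigma e_p$, and its column levels are constant. Finally, the row degrees give $f_p+\mu=-d_p$ and $f_{p'}+t_{pp'}=-d_{p'}$. So $f_p=f_{p'}$.
\end{proof}

\begin{proposition}\label{connected}
The spaces $Y$ and $Y^+$ are connected when nonempty.
\end{proposition}
\begin{proof}
Each $Y_{w,t}$ is irreducible, and a link constructed above stays in $Y^+$ if it starts at a strict diagram. So it suffices to reduce all diagrams to a single one by these links.

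Lemma \ref{flowmoves}(i) decreases $|t|$. We may therefore apply it until no index has both incoming and outgoing flow. By \eqref{flow} and \eqref{signs}, all flow then goes from sources to sinks. Apply Lemma \ref{swap} if possible, and repeat both steps. As $\ell(w)$ drops, we reach a diagram in which $w$ is increasing on the sources and on the sinks, and to which Lemma \ref{swap}(c) does not apply.

We claim that this $w$ is unique. It is determined by the function $l(i)$ that counts the sinks in $\{1,\dots,i\}$. Put
\[
\Pi_i(l)=\sum_{j\le i}d_j-\sum_{j\le i-l}a_j-\sum_{j\le l}b_j.
\]
This is a concave function of $l$, and \eqref{prefix} says that $\Pi_i(l(i))\ge0$. Let $l'$ belong to another such diagram. Suppose that $l'>l$ somewhere, and let $[i_0,i_1]$ be a maximal interval on which this holds. The two functions agree at $0$ and $n$. So for $w$ the index $i_0$ is a source and $i_1+1$ is a sink. Hence there is a source $p\in[i_0,i_1]$ such that $p+1$ is a sink. Since $l(p)<l(p)+1\le l'(p)$, concavity gives $\Pi_p(l(p)+1)\ge0$. This is \eqref{room}, a contradiction. By symmetry $l=l'$.

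For this $w$ every inversion goes from a source to a sink. Apply Lemma \ref{flowmoves}(ii) as long as possible. The process stops because $\sum pq\,t_{pq}$ increases. At the end the units can be listed so that both their sources and their sinks increase weakly. By \eqref{flow} there is only one such flow.
\end{proof}

\subsection{Dimension and connectedness of the Betti strata}
We can now state our main result.

\begin{theorem}\label{main}
Let $F$ be any graded free $R$-module of finite rank, let $H$ have finite support, and let $\beta$ be compatible with $H$. Then $\G_\beta$ is nonempty if and only if $\beta$ has a diagram. Assume this is so.
\begin{enumerate}[i.]
\item The stratum $\G_\beta$ is connected, and its irreducible components are unirational.
\item With $\kappa$ as in \eqref{kappa},
\[
\dim\G_\beta=\kappa+\max_{(w,t)}\delta(w,t).
\]
The components of this dimension are in bijection with the diagrams of maximal weight.
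\item Every component has dimension at least $\rho-\sum\beta_i\nu_i$. The stratum is irreducible of this expected dimension if and only if exactly one diagram satisfies
\[
\kappa+\delta(w,t)\ge\rho-\sum\beta_i\nu_i,
\]
and equality holds for that diagram.
\item Suppose that $\G_\beta$ has the expected dimension, and let $\beta'\le\beta$ be compatible. Then $\G_\beta\subset\overline{\G_{\beta'}}$. Near $\G_\beta$, the scheme $\G(F,H)$ is a local complete intersection of dimension $\rho$, in which $\G_{\beta'}$ has codimension $\sum\beta'_i\nu'_i$.
\end{enumerate}
The nonemptiness criterion and parts (i) and (ii) also hold for $\G_\beta^+$, with strict diagrams in place of diagrams.
\end{theorem}
\begin{proof}
By Lemma \ref{minimal} and Proposition \ref{piece}, $Y$ is the disjoint union of the finitely many nonempty irreducible constructible sets $Y_{w,t}$. So each component of $Y$ is the closure of exactly one of them, and those of maximal dimension all give components. By Lemma \ref{chart}, $\pi$ induces a bijection between the components of $Y$ and those of $\G_\beta$, lowering dimensions by $\theta$. With Propositions \ref{piece} and \ref{connected}, this proves the criterion, (i) and (ii). The same argument applies to $Y^+$.

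In the affine space $\Hom(F_1,F)\times\Hom(F_2,F_1)$, the scheme $Y$ is locally cut out by the $h(b,a)$ equations $AB=0$ and the $\sum\beta_i\nu_i$ coordinates of $\psi$. By \eqref{rho}, its components have dimension at least $\rho+\theta-\sum\beta_i\nu_i$. This gives the bound in (iii). It also shows that a diagram violating the displayed inequality gives no component. The rest of (iii) follows from this and (ii).

Under the hypothesis of (iv), these equations form a regular sequence at every point of $Y$. So near $Y$ the scheme $W$ is a local complete intersection of dimension $\rho+\theta$, and $\psi$ is flat. A flat morphism of finite type is open and preserves codimension. Since $0\in\overline{\mathbb M_{\beta'}}$, part (iv) follows from \eqref{pullback} and Lemma \ref{chart}.
\end{proof}

\section{Free modules generated in two consecutive degrees}
We now determine the modules $F$ for which all strata behave as they do for ideals. We use the following standard facts \cite{BV}, \cite[\S 6.1]{W}. For $0\le s\le\min(u,v)$, the variety $D_s(u,v)$ of $u\times v$ matrices of rank at most $s$ is normal and Cohen--Macaulay. It has rational singularities in characteristic zero. It is singular at the origin exactly when $0<s<\min(u,v)$.

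\begin{theorem}\label{range}
The nonempty Betti strata of $\G(F,H)$ are irreducible for every $H$ if and only if $a_r-a_1\le1$. When $a_r-a_1\le1$, the following hold in every characteristic, for each nonempty $\G(F,H)$ and each nonempty stratum $\G_\beta$.
\begin{enumerate}[i.]
\item The scheme $\G(F,H)$ is smooth and irreducible of dimension $\rho$. The stratum $\G_\beta$ is smooth of codimension $\sum\beta_i\nu_i$.
\item We have $\overline{\G_\beta}=\bigcup_{\beta'\ge\beta}\G_{\beta'}$.
\item At a point of $\G_{\beta'}$, the closure $\overline{\G_\beta}$ is smoothly equivalent to
\[
\prod_iD_{\beta'_i-\beta_i}(\nu'_i,\beta'_i)
\]
at the origin. So it is normal and Cohen--Macaulay, with rational singularities in characteristic zero. It is singular at that point exactly when $\beta_i'>\beta_i$ and $\beta_i\nu_i>0$ for some $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $a_r-a_1\le1$, so that $\mathrm{Ext}^1(\cF,\cF)=0$. For $(A,B)\in W$, composition with $B$ is then a surjection $\Hom(F_1,F)\to\Hom(F_2,F)$. Over the open subset of $\Hom(F_2,F_1)$ where this map is surjective, the scheme $\{AB=0\}$ is a vector bundle. The scheme $W$ is open in this bundle. Hence $W$ is smooth of dimension $\rho+\theta$, and $\psi$ is smooth. Moreover $Y$ is open in a vector bundle over an open subset of a linear space. So $Y$ is smooth and irreducible.

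By Lemma \ref{chart}, $\G(F,H)$ is smooth of dimension $\rho$, and every nonempty stratum is smooth and irreducible of the expected dimension. Theorem \ref{main}(iv) and the semicontinuity of Betti numbers give (ii). In particular $\G(F,H)$ is the closure of the stratum of the least compatible sequence, and so is irreducible. For (iii), use the space $W$ attached to $\beta'$. As $\pi$ and $\psi$ are smooth, \eqref{pullback} gives an equality of reduced schemes $\pi^{-1}(\overline{\G_\beta})=\psi^{-1}(\overline{\mathbb M_\beta})$. The variety $\overline{\mathbb M_\beta}$ is the stated product.

Now suppose that $a_r\ge a_1+2$. For large $u$, take the Hilbert function and Betti numbers given by
\[
N=(x,y^{u-a_1})(-a_1)\ \oplus\bigoplus_{1<j<r}R(-a_j)\ \oplus\ (x,y^{u+2-a_r})(-a_r).
\]
Then $b=(u+1,u+3)$. The sequence $d$ consists of $a_1+1,a_2,\dots,a_{r-1},a_r+1$ in increasing order, followed by $u,u+2$.

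Consider any diagram. Since $u$ is large, \eqref{prefix} shows that $1,\dots,r$ are sources. Then \eqref{signs} forces $w(r+1)=1$ and $w(r+2)=2$. So each sink receives exactly one unit, and it comes from a source.

Let $j$ be the number of $a$'s less than $a_r$. This is also the number of $d$'s less than $a_r$. By \eqref{signs}, $w$ maps $\{1,\dots,j\}$ onto $\{3,\dots,j+2\}$. So there is no inversion between $\{1,\dots,j\}$ and $\{j+1,\dots,r\}$. By \eqref{flow}, each of these two sets sends exactly one unit to the sinks. Exchanging the destinations of the two units is an involution on diagrams. It preserves the weight and has no fixed point. By Theorem \ref{main}(ii), the nonempty stratum $\G_\beta$ has an even number of components of maximal dimension, and so is reducible.
\end{proof}

For $F=R$ this gives the conclusions of \cite[Theorem 2.18]{I} on irreducibility, codimension, closure and the Cohen--Macaulay property, with no hypothesis on the characteristic. Part (iii) corrects the description of the singular locus given there. Degrees with $\beta_i\nu_i=0$ contribute no singularities; for instance, the closure of the open stratum is smooth.

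In the examples we write $w$ as the list of its values.

\begin{example}\label{ex1}
Let $a_j=2j$ for $1\le j\le r$, and take the Betti numbers of $N=(x,y^u)F$ with $u$ large. Then $m=r$ and
\[
d_j=2j+1,\qquad d_{r+j}=u+2j,\qquad b_j=u+2j+1.
\]
As in the last proof, \eqref{prefix} and \eqref{signs} force $w=(r+1,\dots,2r,1,\dots,r)$. The flows are the bijections from the sources to the sinks, and all have the same weight. So $\G_\beta$ has exactly $r!$ components.
\end{example}

\begin{example}\label{ex2}
Let $F=R\oplus R(-2)$ and $H=(1,1,1,1)$, starting in degree zero. For $d=(1,2,4)$ and $b=(5)$ there is one diagram. It has $w=(2,3,1)$ and weight $3$, and $\kappa=-1$. For $d=(1,2,3,4)$ and $b=(3,5)$ there is again one diagram. It has $w=(3,1,4,2)$ and weight $5$, and $\kappa=-3$. So both strata are irreducible surfaces, while $\sum\beta_i\nu_i$ is $0$ for the first and $1$ for the second. The second is more special, but does not lie in the closure of the first. Thus both formulas in \eqref{cod} fail.
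\end{example}

\begin{example}\label{ex3}
Let $F=R\oplus R(-6)$, and take the Betti numbers of $N=(x^7,y^7)F$. Then $d=(7,7,13,13)$, $c=(14,20,0,6)$ and $\kappa=7$. For $w=(4,3,2,1)$ the sums \eqref{prefix} are $1,8,1$. So the maximal weight for this $w$ is $6+10=16$. The points with this permutation form a nonempty open subset of $Y$, and hence $\G_\beta$ has a component of dimension $23$. But $w=(3,1,4,2)$, with $t_{12}=t_{34}=7$, has weight $17$. So $\dim\G_\beta\ge24$. The stratum is connected and not equidimensional. Therefore neither it nor its closure is Cohen--Macaulay.
\end{example}

\begin{remark}
Every component of $\G_\beta$ is the closure of some $\pi(Y_{w,t})$. When $\G_\beta$ has the expected dimension, Theorem \ref{main} lists all of its components. When the dimension is larger there may be additional smaller components, as in Example \ref{ex3}. We leave open which diagrams give them.
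\end{remark}

\end{document}
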